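\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\varkappa}
\newcommand{\te}{\theta}
\newcommand{\al}{\alpha}
\newcommand{\si}{\sigma}
\newcommand{\ph}{\varphi}
\newcommand{\wph}{\widetilde\varphi}
\newcommand{\N}{\mathbb{Z}_{>0}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sb}{\mathbb{S}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\Vb}{\mathbb{V}}
\newcommand{\Bb}{\mathbb{B}}
\newcommand{\Ms}{\mathsf{M}}
\newcommand{\Pl}{\mathsf{Pl}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\Res}{\operatorname*{Res}}
\newcommand{\un}[1]{\underline{#1}}
\newcommand{\av}[1]{\langle #1\rangle}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{mainthm}{Theorem}
\theoremstyle{definition}
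\newtheorem{df}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}

\begin{document}
\title{Pfaffian Dynamics of Strict Partitions via Ergodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Petrov's theorem \cite{Pet11} that the Markov jump processes on strict partitions associated with Borodin's measures have Pfaffian space-time correlation functions, with an explicit hypergeometric kernel. The Pfaffian recursion is deduced, in real time, from one commutation relation and the convergence of the process to equilibrium. No Lie group representations, analytic vectors, or analytic continuation in time are needed. The determinantal formula at a fixed time follows as a corollary.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We consider the two-parameter family of reversible Markov processes on strict partitions constructed by Petrov \cite{Pet11}. Their invariant measures are mixtures of the distributions that Borodin \cite{Bor99} found in the study of projective characters of the infinite symmetric group. The processes are counterparts of the Borodin--Olshanski dynamics \cite{BO06a} for the $z$-measures on ordinary partitions.

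The main theorem of \cite{Pet11} writes every space-time correlation function of these processes as a Pfaffian, with a kernel built from the Gauss hypergeometric function. Our aim is to prove this theorem by elementary means, for all values of the parameters and with the same kernel (Theorem \ref{thm:B}). We also recover the determinantal description of the fixed time distributions (Theorem \ref{thm:A}). We quote only textbook facts about Markov chains, Pfaffians and special functions. No statement of \cite{Pet11} is used.

Fermionic operators are a common tool for random partitions, e.g., see \cite{Oko01}, \cite{Mat05}. More recently, Koshida \cite{Kos21} studied static Pfaffian processes arising from quasi-free states, and Sato \cite{Sat25} constructed stationary processes with determinantal space-time correlations from quasi-free KMS states. Our starting point is a Markov chain given by its jump rates, and the quasi-free property of its equilibrium is what has to be proved. For the present chain we know of no proof other than that of \cite{Pet11}.

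\subsection*{Comparison with the original proof}

The argument of \cite{Pet11} develops the $\mathfrak{sl}(2)$ method of Okounkov \cite{Oko01} and unpublished work of Olshanski. Here are its principal steps, and what replaces them.\footnote{Section numbers of \cite{Pet11} refer to the arXiv version.}

\begin{enumerate}[$\bullet$]
\item In \cite[\S4.2]{Pet11}, Nelson's theory of analytic vectors is used to integrate Kerov's operators to a unitary representation of the universal cover of $SU(1,1)$, and the square root of the invariant measure is identified with a translate of the vacuum vector. In \cite[\S7.1]{Pet11}, the commutation relations with the fermions are lifted to this group. We need none of this. The required property of the invariant measure follows in a few lines from ergodicity (Lemma \ref{lemma:ergodic}).

\item In \cite[\S10]{Pet11}, the Pfaffian formula is proved for imaginary times and carried over to real times by a uniqueness theorem for holomorphic functions. We stay in real time. The unbounded generator is handled by dominated convergence, since transition probabilities do not exceed one (Proposition \ref{prop:evolution}).

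\item In \cite[\S5.1]{Pet11}, a Wick theorem is proved for a Clifford algebra with an unpaired generator. In our argument the row expansion of the Pfaffian appears directly, together with the time dependence of the kernel and the weight $\frac12$ of its zeroth term.

\item In \cite[\S6]{Pet11}, the hypergeometric functions are identified with matrix elements of a second representation, and their spectral properties are taken from \cite{BO06b}. We only need them to form an eigenbasis of a tridiagonal matrix, and we verify this with a Fourier series.
\end{enumerate}

\subsection*{Method}

Let $\Vb(t)$ be the symmetrized transition semigroup, and let $\av{\cdot}$ be the equilibrium average. The generator is quadratic in fermionic operators. Hence suitable linear combinations $A_m$, $m\in\Z$, of these operators satisfy $A_m\Vb(t)=e^{-mt}\Vb(t)A_m$. By stationarity, for any bounded operator $W$,
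\begin{equation*}
\av{A_mW}=e^{mt}\av{A_m\Vb(t)W},\qquad
\av{WA_m}=e^{-mt}\av{W\Vb(t)A_m}.
\end{equation*}
Letting $t\to\infty$ shows that $\av{A_mW}$ is $1$, $\frac12$ or $0$ times $\av{A_mW+WA_m}$, according to the sign of $m$. Moving $A_m$ through a product $W$ of fermions and semigroup operators then gives the theorem.

Several ingredients are borrowed. The quadratic expression for the generator and its commutators with the fermions are in \cite[\S\S5.4, 7.1, 9.4]{Pet11}; we derive them again. Passing to the normal modes $A_m$ is the method of Lieb, Schultz and Mattis \cite{LSM61}, which Felderhof \cite{Fel71} applied to a symmetrized Markov generator. The reduction to a determinant in \S\ref{sub:reduction} also follows \cite{LSM61}. Moving one mode through a product is the idea of Gaudin's proof of Wick's theorem \cite{Gau60}. The functions of \S\ref{sec:basis}, their integral representation and their properties are known, see \cite{VK95} and \cite[\S2]{BO06b}. Our contribution is to show that ergodicity joins these ingredients into a complete proof, with no group action.

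\subsection*{Organization of the paper}

The model and the two theorems are stated in \S\ref{sec:model}. In \S\ref{sec:basis} we treat the special functions, and in \S\ref{sec:fermions} we construct the operators $A_m$. Theorem \ref{thm:B} is proved in \S\ref{sec:dynamical}, and Theorem \ref{thm:A} in \S\ref{sec:static}. The Appendix verifies two known identities that enter the definition of the process.

\section{Model and results}\label{sec:model}

Fix $\al>0$ and $0<\xi<1$. Write $\delta(k):=\delta_{k,0}$, and set
\begin{equation*}
\beta:=\frac{\sqrt\xi}{1-\xi},\qquad
\gamma:=\frac{1+\xi}{1-\xi},\qquad
c_x:=\sqrt{x(x+1)+\al},\qquad
q_k:=2^{-\delta(k)/2}c_k,
\end{equation*}
where $x\in\Z$ and $k\in\Z_{\ge0}$. Note that $c_{-1-x}=c_x>0$.

\subsection{Point processes on the half-lattice}

A \emph{strict partition} $\la=(\la_1>\dots>\la_{\ell(\la)}>0)$ is the same thing as a finite subset of $\N$. Let $\Sb$ be the set of all strict partitions, and let $|\la|:=\sum_i\la_i$. Put
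\begin{equation}\label{d}
d(\la):=\prod_{i}\frac1{\la_i!}\prod_{i<j}\frac{\la_i-\la_j}{\la_i+\la_j}.
\end{equation}
The mixed Borodin measure $\Ms=\Ms_{\al,\xi}$ and the poissonized Plancherel measure $\Pl_\te$, $\te>0$, are
\begin{align*}
\Ms(\la)&:=(1-\xi)^{\al/2}\xi^{|\la|}d(\la)^2\prod\nolimits_i\big(q_0q_1\dots q_{\la_i-1}\big)^2,\\
\Pl_\te(\la)&:=e^{-\te/2}\te^{|\la|}2^{-\ell(\la)}d(\la)^2.
\end{align*}
Both are probability measures on $\Sb$. Under $\Ms$, the weight $|\la|$ has a negative binomial distribution (see the Appendix), so all its moments are finite.

To describe the kernels, let $z,z':=\frac12\pm\frac12\sqrt{1-4\al}$. Then $z+z'=1$, both numbers have real part in $(0,1)$, and $c_x^2=(x+z)(x+z')$. The function $g(x):=\Gamma(x+z)\Gamma(x+z')$ is positive on $\Z$, because $g(0)>0$ and $g(x+1)=c_x^2g(x)$. Let $\mathbf F(a,b;c;w):={}_2F_1(a,b;c;w)/\Gamma(c)$, which is entire in $c$. For $x,m\in\Z$ define
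\begin{equation}\label{phi}
\ph_m(x):=\sqrt{\frac{g(x)}{g(-m)}}\,\frac{\xi^{(x+m)/2}}{(1-\xi)^{m}}\,
\mathbf F\Big(z+m,z'+m;x+m+1;\frac{\xi}{\xi-1}\Big).
\end{equation}
This expression is symmetric in $z,z'$, and hence real.

\begin{mainthm}[\cite{Pet10a}, \cite{Pet11}]\label{thm:A}
For distinct $x_1,\dots,x_n\in\N$ we have
\begin{equation*}
\Ms\{\la\colon x_1,\dots,x_n\in\la\}=\det[\mathbf K(x_i,x_j)]_{i,j=1}^n,
\end{equation*}
where
\begin{equation}\label{K_sum}
\mathbf K(x,y)=\frac{2\sqrt{xy}}{x+y}\sum_{m=0}^\infty2^{-\delta(m)}\ph_m(x)\ph_m(y).
\end{equation}
With $P:=\ph_0$ and $Q:=\ph_1-\ph_{-1}$, for $x\ne y$ we also have
\begin{equation}\label{K_int}
\mathbf K(x,y)=\frac{\sqrt{\al\xi xy}}{1-\xi}\cdot\frac{P(x)Q(y)-Q(x)P(y)}{x^2-y^2}.
\end{equation}
The same holds for $\Pl_\te$, with $\ph_m(x)$ replaced by the Bessel function $J_{m+x}(2\sqrt\te)$ and $\sqrt{\al\xi}/(1-\xi)$ replaced by $\sqrt\te$.
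\end{mainthm}

\subsection{Dynamical model}

We write $\la\nearrow\ka$ if $\ka\in\Sb$ arises from $\la\in\Sb$ by changing a part $k$ to $k+1$. The value $k=0$ is allowed and means that a new part $1$ is created. For such a pair the jump rates are
\begin{equation}\label{rates}
\Qb_{\la\ka}:=\frac{\xi q_k^2}{1-\xi}\,\frac{d(\ka)}{d(\la)},\qquad
\Qb_{\ka\la}:=\frac1{1-\xi}\,\frac{d(\la)}{d(\ka)}.
\end{equation}
There are no other jumps.\footnote{These are the rates of \cite[\S9.3]{Pet11}. There, for $|\la|=n$, they are written as $\frac{\xi(n+\al/2)}{1-\xi}p^\uparrow(\la,\ka)$ and $\frac{n+1}{1-\xi}p^\downarrow(\ka,\la)$, where $p^\downarrow(\ka,\la)=\frac{n!\,d(\la)}{(n+1)!\,d(\ka)}$, $p^\uparrow(\la,\ka)=p^\downarrow(\ka,\la)\Ms_{n+1}(\ka)/\Ms_n(\la)$, and $\Ms_n$ is $\Ms$ conditioned on the weight being $n$.} From a partition of weight $n$, the total rate of upward jumps is $\xi(n+\al/2)/(1-\xi)$, and that of downward jumps is $n/(1-\xi)$; see Proposition \ref{prop:total}. Therefore
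\begin{equation}\label{diagonal}
\Qb_{\la\la}:=-\sum\nolimits_{\mu\ne\la}\Qb_{\la\mu}=-\gamma|\la|-\frac{\al\xi}{2(1-\xi)}.
\end{equation}

The chain is irreducible. It does not explode, since its weight is a birth and death process with linear rates. By \eqref{rates}, it satisfies $\Ms(\la)\Qb_{\la\mu}=\Ms(\mu)\Qb_{\mu\la}$. For any chain with these three properties, the stochastic semigroup $\Pb(t)$ of transition matrices obeys the backward equation, is reversible, and converges to equilibrium \cite[\S\S2.8, 3.6, 3.7]{Nor97}:
\begin{equation}\label{standard}
\begin{gathered}
\tfrac{d}{dt}\Pb_{\la\mu}(t)=(\Qb\Pb(t))_{\la\mu},\qquad
\Ms(\la)\Pb_{\la\mu}(t)=\Ms(\mu)\Pb_{\mu\la}(t),\\
\lim\nolimits_{t\to\infty}\Pb_{\la\mu}(t)=\Ms(\mu).
\end{gathered}
\end{equation}

Let $(\boldsymbol\la(t))_{t\ge0}$ be the chain with initial law $\Ms$. Its \emph{dynamical correlation functions} are
\begin{equation*}
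\rho^{(n)}(t_1,x_1;\dots;t_n,x_n):=\mathsf{Prob}\{x_j\in\boldsymbol\la(t_j)\text{ for }j=1,\dots,n\}.
\end{equation*}
For $x,y\in\Z$ and $s\le t$, put
\begin{equation}\label{Phi}
\boldsymbol\Phi(s,x;t,y):=(-1)^{x\wedge0+y\vee0}\sum_{m=0}^\infty2^{-\delta(m)}e^{-m(t-s)}\ph_m(x)\ph_m(-y),
\end{equation}
where $\wedge$ and $\vee$ stand for minimum and maximum. The series in \eqref{K_sum} and \eqref{Phi} converge absolutely, because $\sum_m\ph_m(x)^2=1$ by Proposition \ref{prop:basis}.

\begin{mainthm}[\cite{Pet11}]\label{thm:B}
Let $0\le t_1\le\dots\le t_n$ and $x_1,\dots,x_n\in\N$, and set $x_{-k}:=-x_k$. Then $\rho^{(n)}(t_1,x_1;\dots;t_n,x_n)$ is the Pfaffian of the skew-symmetric matrix with rows and columns labelled $1,-1,\dots,n,-n$, in this order, whose $(k,j)$ entry above the diagonal is $\boldsymbol\Phi(t_{|k|},x_k;t_{|j|},x_j)$.
\end{mainthm}

\section{An orthonormal basis in $\ell^2(\Z)$}\label{sec:basis}

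\begin{prop}\label{prop:basis}
The functions $\ph_m$, $m\in\Z$, form an orthonormal basis of $\ell^2(\Z)$. They satisfy
\begin{gather}
\beta c_x\ph_m(x+1)+\beta c_{x-1}\ph_m(x-1)-\gamma x\ph_m(x)=m\ph_m(x),\label{eigen}\\
\ph_m(x)=\ph_x(m)=(-1)^{x+m}\ph_{-m}(-x).\label{symmetry}
\end{gather}
\end{prop}

\begin{proof}
\textbf{Step 1} (Fourier series). Let $r:=\sqrt\xi$. On the circle $|w|=1$ consider
\begin{equation*}
p(w):=\frac{1-\xi}{(1-rw)(1-r/w)}=\frac1{\gamma-\beta(w+w^{-1})}>0,\qquad
u(w):=\frac{w-r}{1-rw}.
\end{equation*}
The M\"obius map $u$ is an orientation preserving bijection of the circle, and
\begin{equation*}
wu'/u=p,\qquad wp'/p=\beta(w-w^{-1})p,\qquad u(1/w)=1/u(w).
\end{equation*}
Let $h^z_m(x)$ be the coefficient of $w^x$ in
\begin{equation*}
H:=p^zu^{-m}=(1-\xi)^zw^{-m}(1-rw)^{m-z}(1-r/w)^{-m-z}.
\end{equation*}
Multiplying the two binomial series, we find
\begin{align*}
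h^z_m(x)&=(1-\xi)^z\sum_{j\ge0}\frac{\Gamma(z+x+j)}{\Gamma(z-m)\Gamma(x+m+j+1)}\frac{(z+m)_j}{j!}\,r^{x+m+2j}\\
&=\frac{\Gamma(z+x)}{\Gamma(z-m)}(1-\xi)^zr^{x+m}\,\mathbf F(z+x,z+m;x+m+1;\xi).
\end{align*}
Apply Pfaff's transformation $\mathbf F(a,b;c;\frac\xi{\xi-1})=(1-\xi)^a\mathbf F(a,c-b;c;\xi)$ \cite[\S2.1.4]{Erd53} to \eqref{phi}. With $\si_z(x):=\sqrt{g(x)}/\Gamma(x+z)$, the result is
\begin{equation}\label{fourier}
\begin{split}
\ph_m(x)&=\sqrt{\frac{g(x)}{g(-m)}}\,(1-\xi)^zr^{x+m}\,\mathbf F(z+x,z+m;x+m+1;\xi)\\
&=\frac{\si_z(x)}{\si_z(-m)}\,h^z_m(x).
\end{split}
\end{equation}
The same holds with $z'$ in place of $z$. From the definition of $\si_z$,
\begin{equation}\label{sigma}
\si_z(x)\si_{z'}(x)=1,\qquad
\frac{\si_z(x+1)}{\si_z(x)}=\frac{c_x}{x+z}=\frac{x+z'}{c_x}.
\end{equation}

\textbf{Step 2} (symmetries). Since $c_{-1-x}=c_x$, induction gives $g(m)g(-m)=g(0)^2$ and $\si_z(-x)=(-1)^x\si_z(x)$. The former identity makes the first line of \eqref{fourier} symmetric in $x$ and $m$. The substitution $w\mapsto1/w$ gives $h^z_{-m}(-x)=h^z_m(x)$. This proves \eqref{symmetry}.

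\textbf{Step 3} (difference equation). Logarithmic differentiation of $H$ gives
\begin{equation*}
\big(\gamma-\beta(w+w^{-1})\big)\,wH'=\big(z\beta(w-w^{-1})-m\big)H.
\end{equation*}
Comparing coefficients of $w^x$, we get
\begin{equation*}
\beta(x+z')h^z_m(x+1)+\beta(x-1+z)h^z_m(x-1)-\gamma xh^z_m(x)=mh^z_m(x).
\end{equation*}
Multiply by $\si_z(x)/\si_z(-m)$ and use \eqref{sigma} to obtain \eqref{eigen}.

\textbf{Step 4} (orthonormality and completeness). By Parseval's identity and $z+z'=1$,
\begin{equation*}
\sum_{x\in\Z}h^z_m(x)h^{z'}_l(x)=\oint p\,u^{l-m}\frac{dw}{2\pi iw}=\oint u^{l-m}\frac{du}{2\pi iu}=\delta_{m,l}.
\end{equation*}
By \eqref{fourier} and $\si_z\si_{z'}=1$, the $\ph_m$ are therefore orthonormal. Finally, $\sum_m\ph_m(x)^2=\sum_m\ph_x(m)^2=1$. So Bessel's inequality is an equality for every coordinate vector of $\ell^2(\Z)$, and the system is complete.
\end{proof}

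The functions $\wph_m(x):=(-1)^{x\wedge0}\ph_m(x)$ form an orthonormal basis as well. Put $b_x:=\beta c_x$ for $x\ge0$ and $b_x:=-\beta c_x$ for $x<0$, so that $b_{-1-x}=-b_x$. Then \eqref{eigen} and \eqref{Phi} become
\begin{gather}
b_x\wph_m(x+1)+b_{x-1}\wph_m(x-1)-\gamma x\wph_m(x)=m\wph_m(x),\label{eigen_tw}\\
\boldsymbol\Phi(s,x;t,y)=\sum\nolimits_{m\ge0}2^{-\delta(m)}e^{-m(t-s)}\wph_m(x)\wph_m(-y).\label{Phi_tw}
\end{gather}

\section{Fermionic operators and the Markov semigroup}\label{sec:fermions}

\subsection{Symmetrized semigroup}

We work in the real Hilbert space $\ell^2(\Sb)$ with its standard basis $\{\un\la\}$. Define the unit vector $\Omega$ by $\Omega(\la):=\sqrt{\Ms(\la)}$, and write $\av X:=(X\Omega,\Omega)$ for a bounded operator $X$. Set
\begin{equation*}
\Vb_{\la\mu}(t):=\frac{\Omega(\la)}{\Omega(\mu)}\Pb_{\la\mu}(t),\qquad
\Bb_{\la\mu}:=\frac{\Omega(\la)}{\Omega(\mu)}\Qb_{\la\mu}.
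\end{equation*}
By Jensen's inequality and the invariance of $\Ms$, the operator $\Pb(t)$ is a contraction of $\ell^2(\Sb,\Ms)$. Together with \eqref{standard}, this shows that $\Vb(t)$ is a semigroup of symmetric contractions of $\ell^2(\Sb)$ fixing $\Omega$. Moreover, $(\Vb(t)f,h)\to(f,\Omega)(\Omega,h)$ as $t\to\infty$. For basis vectors $f,h$ this is the limit in \eqref{standard}, and it extends to all $f,h$ because $\|\Vb(t)\|\le1$. Thus for bounded $X,Y$,
\begin{equation}\label{mixing}
\av{\Vb(t)X}=\av{X\Vb(t)}=\av X,\qquad
\lim_{t\to\infty}\av{X\Vb(t)Y}=\av X\av Y.
\end{equation}

We regard $\Bb$ simply as a matrix with finitely many nonzero entries in each row and column. It is symmetric, and its diagonal is \eqref{diagonal}. By \eqref{rates}, its other nonzero entries are
\begin{equation}\label{B_entries}
\Bb_{\la\ka}=\Bb_{\ka\la}=\sqrt{\Qb_{\la\ka}\Qb_{\ka\la}}=\beta q_k=2^{-\delta(k)/2}b_k,
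\end{equation}
where $\ka$ arises from $\la$ by changing $k$ to $k+1$.

\subsection{Creation and annihilation operators}

For $x\in\N$ define
\begin{equation*}
\psi_x\un\la:=\begin{cases}(-1)^{\#\{y\in\la\colon y>x\}}\,\un{\la\cup\{x\}},&x\notin\la,\\0,&x\in\la,\end{cases}
\qquad\psi_{-x}:=\psi_x^*,
\end{equation*}
and let $\psi_0\un\la:=2^{-1/2}(-1)^{\ell(\la)}\un\la$. For $x>0$, the products $\psi_x\psi_{-x}$ and $\psi_{-x}\psi_x$ are the operators of multiplication by the indicators of $x\in\la$ and $x\notin\la$, respectively. The usual relations hold:
\begin{equation}\label{CAR}
\psi_x\psi_y+\psi_y\psi_x=\delta_{x,-y},\qquad x,y\in\Z.
\end{equation}
Indeed, the case $|x|=|y|$ is clear, and for $|x|>|y|$ adding or removing the part $|x|$ reverses the sign in $\psi_y$, while $\psi_y$ does not affect the sign in $\psi_x$.

\begin{lemma}\label{lemma:commutator}
For all $x\in\Z$ we have the matrix identity
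\begin{equation*}
\Bb\psi_x-\psi_x\Bb=b_x\psi_{x+1}+b_{x-1}\psi_{x-1}-\gamma x\psi_x.
\end{equation*}
\end{lemma}

\begin{proof}
For $k\ge0$, the operator $\psi_{k+1}\psi_{-k}$ changes a part $k$ to $k+1$ when this is possible, and gives zero otherwise. The two signs cancel, so the coefficient is $2^{-\delta(k)/2}$. The adjoint operator is $\psi_k\psi_{-k-1}$. Hence, by \eqref{diagonal} and \eqref{B_entries},
\begin{equation*}
\Bb=\sum_{k\ge0}b_k\psi_{k+1}\psi_{-k}+\sum_{k\ge0}b_k\psi_k\psi_{-k-1}-\gamma\sum_{k\ge1}k\psi_k\psi_{-k}-\frac{\al\xi}{2(1-\xi)},
\end{equation*}
where only finitely many terms act nontrivially on a given basis vector. By \eqref{CAR}, $[\psi_i\psi_j,\psi_x]=\delta_{j,-x}\psi_i-\delta_{i,-x}\psi_j$. So the commutator of the first sum with $\psi_x$ is $b_x\psi_{x+1}$ for $x\ge0$, and $-b_{-1-x}\psi_{x+1}=b_x\psi_{x+1}$ for $x<0$. For the second sum it is $b_{x-1}\psi_{x-1}$ for $x>0$, and $-b_{-x}\psi_{x-1}=b_{x-1}\psi_{x-1}$ for $x\le0$. For the third sum it is $x\psi_x$.
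\end{proof}

\subsection{Normal modes}

For a finitely supported real function $f$ on $\Z$, let $\psi(f):=\sum_xf(x)\psi_x$. By \eqref{CAR}, $\psi(f)^*\psi(f)+\psi(f)\psi(f)^*=\|f\|^2$. Hence $\|\psi(f)\|\le\|f\|$, and $\psi(f)$ is defined by continuity for all $f\in\ell^2(\Z)$.

\begin{df}
The \emph{normal modes} are the bounded operators $A_m:=\psi(\wph_m)$, $m\in\Z$.
\end{df}

From \eqref{CAR} and the completeness of $\{\wph_m\}$ we get
\begin{equation}\label{modes}
A_m\psi_y+\psi_yA_m=\wph_m(-y),\qquad
\psi_x=\sum\nolimits_{m\in\Z}\wph_m(x)A_m,
\end{equation}
where the series converges in operator norm.

\begin{prop}\label{prop:evolution}
For all $m\in\Z$ and $t\ge0$ we have $A_m\Vb(t)=e^{-mt}\Vb(t)A_m$.
\end{prop}

\begin{proof}
Multiply the identity of Lemma \ref{lemma:commutator} by $\wph_m(x)$ and sum over $x$. In each matrix entry the sum is finite, since $(\psi_x\un\la,\un\mu)\ne0$ for at most one $x$. By \eqref{eigen_tw}, the result is $\Bb A_m-A_m\Bb=mA_m$. In other words,
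\begin{equation}\label{weak}
(A_mf,\Bb h)-(A_m\Bb f,h)=m(A_mf,h)
\end{equation}
for finitely supported functions $f,h$ on $\Sb$.

Call $f$ \emph{dominated} if $|f|\le C\Omega$ pointwise for some constant $C$. In this case
\begin{equation}\label{bound}
|(\Bb f)(\nu)|\le2C\,|\Qb_{\nu\nu}|\,\Omega(\nu),\qquad\nu\in\Sb.
\end{equation}
The right-hand side lies in $\ell^2(\Sb)$, because $\sum_\nu|\nu|^2\Ms(\nu)<\infty$. The truncations $f^N$ of $f$ to $\{|\nu|\le N\}$ obey the same bounds. By dominated convergence, $f^N\to f$ and $\Bb f^N\to\Bb f$ in $\ell^2(\Sb)$. Hence \eqref{weak} holds for all dominated $f,h$.

Fix $\la,\mu\in\Sb$, and let $f_s:=\Vb(s)\un\la$, $h_s:=\Vb(s)\un\mu$. Since $\Pb_{\nu\la}(s)\le1$, the vector $f_s$ is dominated with $C=1/\Omega(\la)$ for every $s$. The backward equation says that $\frac{d}{ds}f_s=\Bb f_s$ pointwise. By the mean value theorem, the difference quotients of $f_s$ are bounded by the right-hand side of \eqref{bound}, so the equation also holds in $\ell^2(\Sb)$. The same applies to $h_s$. Now \eqref{weak} gives
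\begin{equation*}
\frac{d}{ds}\Big[e^{ms}(A_mf_s,h_{t-s})\Big]=0,\qquad0\le s\le t.
\end{equation*}
Comparing $s=t$ with $s=0$, we obtain $e^{mt}(A_m\Vb(t)\un\la,\un\mu)=(\Vb(t)A_m\un\la,\un\mu)$.
\end{proof}

\section{Dynamical correlation functions}\label{sec:dynamical}

\subsection{A consequence of ergodicity}

\begin{lemma}\label{lemma:ergodic}
For every bounded operator $W$ in $\ell^2(\Sb)$,
\begin{equation*}
\av{A_mW}=0\ \ (m<0),\qquad
\av{A_0W}=\av{WA_0},\qquad
\av{WA_m}=0\ \ (m>0).
\end{equation*}
\end{lemma}

\begin{proof}
By \eqref{mixing} and Proposition \ref{prop:evolution},
\begin{align*}
\av{A_mW}&=\av{\Vb(t)A_mW}=e^{mt}\av{A_m\Vb(t)W},\\
\av{WA_m}&=\av{WA_m\Vb(t)}=e^{-mt}\av{W\Vb(t)A_m}.
\end{align*}
As $t\to\infty$, both averages on the right tend to $\av{A_m}\av W$. All three claims follow.
\end{proof}

\subsection{Pfaffian formula}

\begin{prop}\label{prop:Pfaffian}
Let $N\ge2$ be even, $s_1\le\dots\le s_N$, and $y_1,\dots,y_N\in\Z$. Then
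\begin{equation}\label{Pf}
\av{\psi_{y_1}\Vb(s_2-s_1)\psi_{y_2}\cdots\Vb(s_N-s_{N-1})\psi_{y_N}}
=\Pf\big[\boldsymbol\Phi(s_i,y_i;s_j,y_j)\big]_{i<j},
\end{equation}
where the $N\times N$ skew-symmetric matrix is specified by its entries above the diagonal.
\end{prop}

\begin{proof}
Write the left-hand side as $\av{\psi_{y_1}W}$. For $2\le j\le N$, let $W_j$ be the product $W$ with the factor $\psi_{y_j}$ deleted. Move $A_m$ from left to right through $W$, using Proposition \ref{prop:evolution} and the first relation in \eqref{modes}. Since $W$ contains an odd number of factors $\psi$, we get
\begin{equation*}
A_mW+e^{-m(s_N-s_1)}WA_m=\sum_{j=2}^N(-1)^je^{-m(s_j-s_1)}\wph_m(-y_j)\,W_j.
\end{equation*}
By Lemma \ref{lemma:ergodic}, the average of the left-hand side is $\av{A_mW}$ for $m>0$, and $2\av{A_0W}$ for $m=0$. Therefore
\begin{equation*}
\av{A_mW}=2^{-\delta(m)}\sum_{j=2}^N(-1)^je^{-m(s_j-s_1)}\wph_m(-y_j)\av{W_j},\qquad m\ge0.
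\end{equation*}
For $m<0$ the same lemma gives $\av{A_mW}=0$. Multiply by $\wph_m(y_1)$ and sum over $m\in\Z$. By \eqref{modes} and \eqref{Phi_tw},
\begin{equation}\label{recursion}
\av{\psi_{y_1}W}=\sum_{j=2}^N(-1)^j\,\boldsymbol\Phi(s_1,y_1;s_j,y_j)\av{W_j}.
\end{equation}
In $\av{W_j}$, adjacent factors $\Vb$ merge by the semigroup property, and factors $\Vb$ at either end drop out by \eqref{mixing}. So $\av{W_j}$ is the left-hand side of \eqref{Pf} with the points numbered $1$ and $j$ omitted; for $N=2$ it equals $1$. Thus \eqref{recursion} is the expansion of a Pfaffian along its first row, and \eqref{Pf} follows by induction on $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
By the Markov property, the probability that $\boldsymbol\la(t_j)=\la^j$ for $j=1,\dots,n$ is
\begin{equation*}
\Ms(\la^1)\prod_{j=1}^{n-1}\Pb_{\la^j\la^{j+1}}(t_{j+1}-t_j)
=\Omega(\la^1)\,\Omega(\la^n)\prod_{j=1}^{n-1}\Vb_{\la^j\la^{j+1}}(t_{j+1}-t_j).
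\end{equation*}
Sum over all $\la^1\ni x_1,\dots,\la^n\ni x_n$. Since $\psi_x\psi_{-x}$ is multiplication by the indicator of $x\in\la$, the correlation function equals
\begin{equation*}
\av{\psi_{x_1}\psi_{-x_1}\Vb(t_2-t_1)\psi_{x_2}\psi_{-x_2}\cdots\Vb(t_n-t_{n-1})\psi_{x_n}\psi_{-x_n}}.
\end{equation*}
Apply Proposition \ref{prop:Pfaffian} to the $2n$ points $(t_1,x_1),(t_1,-x_1),\dots,(t_n,x_n),(t_n,-x_n)$.
\end{proof}

\section{Static determinantal kernel}\label{sec:static}

Here we deduce Theorem \ref{thm:A}. Put
\begin{equation*}
S(x,y):=\sum\nolimits_{m\ge0}2^{-\delta(m)}\ph_m(x)\ph_m(y),\qquad x,y\in\Z.
\end{equation*}

\subsection{Reduction to a determinant}\label{sub:reduction}

For $x>0$ let $\chi_x:=\psi_x+\psi_{-x}$. This operator is symmetric, and $\psi_x\chi_x=\psi_x\psi_{-x}$. For distinct $x,y>0$, it anticommutes with $\psi_y$ and $\chi_y$. In particular, $\chi_x\chi_y$ is skew-symmetric, so $\av{\chi_x\chi_y}=0$. For distinct $x_1,\dots,x_n\in\N$ we have
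\begin{equation*}
\Ms\{\la\colon x_1,\dots,x_n\in\la\}
=\av{\psi_{x_1}\chi_{x_1}\cdots\psi_{x_n}\chi_{x_n}}
=\av{\psi_{x_1}\cdots\psi_{x_n}\chi_{x_n}\cdots\chi_{x_1}}.
\end{equation*}
By \eqref{Pf} at equal times and multilinearity, the last average is the Pfaffian of the pair averages. Their matrix has the form $\left(\begin{smallmatrix}*&C\\-C^T&0\end{smallmatrix}\right)$ with $C_{ij}=\av{\psi_{x_i}\chi_{x_{n+1-j}}}$, so its Pfaffian is
\begin{equation*}
(-1)^{n(n-1)/2}\det C=\det\big[\av{\psi_{x_i}\chi_{x_j}}\big]_{i,j=1}^n.
\end{equation*}
Hence $\Ms$ is determinantal. By \eqref{Pf} with $N=2$, its kernel is
\begin{equation}\label{K_tilde}
\av{\psi_x\chi_y}=S(x,y)+(-1)^yS(x,-y),\qquad x,y\in\N.
\end{equation}

\subsection{Integrable form}

We use the Christoffel--Darboux argument. For $x,y\in\Z$ let
\begin{equation*}
T_m:=\beta c_m\big(\ph_{m+1}(x)\ph_m(y)-\ph_m(x)\ph_{m+1}(y)\big).
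\end{equation*}
By \eqref{eigen} and $\ph_m(x)=\ph_x(m)$, we have $(x-y)\ph_m(x)\ph_m(y)=T_m-T_{m-1}$. Hence $T_m$ has a limit as $m\to+\infty$. The limit is zero, because $\sum|T_m|/c_m<\infty$ while $\sum1/c_m=\infty$. Summing over $m$, we get
\begin{equation}\label{CD}
(x-y)S(x,y)=-\tfrac12(T_0+T_{-1})=\tfrac12\beta\sqrt\al\,\big(P(x)Q(y)-Q(x)P(y)\big).
\end{equation}
By \eqref{symmetry}, $P(-y)=(-1)^yP(y)$ and $Q(-y)=(-1)^yQ(y)$. So \eqref{CD} implies
\begin{equation*}
(x+y)(-1)^yS(x,-y)=(x-y)S(x,y).
\end{equation*}
The kernel \eqref{K_tilde} thus equals $\frac{2x}{x+y}S(x,y)=\sqrt{x/y}\,\mathbf K(x,y)$, with $\mathbf K$ as in \eqref{K_sum}. The factor $\sqrt{x/y}$ does not change the determinants, and \eqref{K_int} follows from \eqref{CD}.

\subsection{Plancherel degeneration}

Let $\al\to\infty$ and $\xi=\te/\al$. Then $\xi c_k^2\to\te$ for each $k$, so $\Ms\to\Pl_\te$ pointwise. The law \eqref{negbinom} of $|\la|$ tends to a Poisson law. Hence $\Pl_\te$ has total mass one, the convergence holds in total variation, and the correlation functions converge.

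Expand $\mathbf F$ in \eqref{phi} as a power series, and note that $(z+m)_j(z'+m)_j=c_m^2\cdots c_{m+j-1}^2$. The ratio of consecutive terms has modulus
\begin{equation*}
\frac{\xi c_{m+j}^2}{(1-\xi)(j+1)(x+m+j+1)}\le\frac12
\end{equation*}
for all large $j$, uniformly in large $\al$. So we may pass to the limit termwise:
\begin{equation*}
\ph_m(x)\to\sum_{j\ge0}\frac{(-1)^j\te^{j+(x+m)/2}}{j!\,\Gamma(x+m+j+1)}=J_{m+x}(2\sqrt\te).
\end{equation*}
Since $\sum_{m\in\Z}\ph_m(x)^2=1=\sum_{m\in\Z}J_m(2\sqrt\te)^2$, this convergence also holds in $\ell^2$ with respect to $m$. Therefore \eqref{K_sum} and \eqref{K_int} tend to the stated limits, and Theorem \ref{thm:A} is proved.

\appendix
\section{Total jump rates}

The identities below say that the up and down transition probabilities sum to one. They express Borodin's coherency property \cite{Bor99} and the branching rule for shifted tableaux, and are already needed to define the process in \cite{Pet11}. For completeness we include the proof by partial fractions, a technique due to Kerov (cf.\ \cite{Pet10b}).

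\begin{prop}\label{prop:total}
If $|\la|=n$, then
\begin{equation*}
\sum_{\ka\colon\la\nearrow\ka}q_k^2\,\frac{d(\ka)}{d(\la)}=n+\frac\al2,\qquad
\sum_{\mu\colon\mu\nearrow\la}\frac{d(\mu)}{d(\la)}=n,
\end{equation*}
where $k\ge0$ is the part of $\la$ that is increased in $\ka$.
\end{prop}

\begin{proof}
Let
\begin{equation*}
R(v):=\prod_{y\in\la}\frac{v-y(y-1)}{v-y(y+1)}=1+\frac{2n}{v}+O(v^{-2}),\qquad v\to\infty.
\end{equation*}
By \eqref{d}, increasing or decreasing a part $x\in\la$ by one multiplies $d(\la)$ by
\begin{align*}
\frac1{x+1}\prod_{y\in\la,\,y\ne x}\frac{(x+1-y)(x+y)}{(x+1+y)(x-y)}&=\Res_{v=x(x+1)}\frac{R(v)}{2v},\\
x\prod_{y\in\la,\,y\ne x}\frac{(x-1-y)(x+y)}{(x-1+y)(x-y)}&=\Res_{v=x(x-1)}\frac{-1}{2R(v)},
\end{align*}
respectively. Creating a part $1$ multiplies it by $\prod_{y\in\la}\frac{y-1}{y+1}=R(0)$. Each of these factors vanishes if the move would produce two equal parts. Since $q_0^2=\al/2$ and $q_x^2=x(x+1)+\al$ for $x\ge1$, the two sums in question are the sums of all finite residues of $(v+\al)R(v)/(2v)$ and of $-1/(2R(v))$. These equal the coefficients of $v^{-1}$ at infinity, which are $n+\al/2$ and $n$.
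\end{proof}

Let $\pi_n$ be the $\Ms$-mass of $\{|\la|=n\}$. Summing $\Ms(\la)\Qb_{\la\ka}=\Ms(\ka)\Qb_{\ka\la}$ over all $\la\nearrow\ka$ with $|\la|=n$ gives $\xi(n+\al/2)\pi_n=(n+1)\pi_{n+1}$. Since $\pi_0=(1-\xi)^{\al/2}$, we obtain
\begin{equation}\label{negbinom}
\pi_n=(1-\xi)^{\al/2}\,\frac{(\al/2)_n}{n!}\,\xi^n.
\end{equation}
Thus $\Ms$ is a probability measure, and $|\la|$ is negative binomial.

\end{document}
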